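\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor}
\usepackage[centertableaux]{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\avec}{\mathbf{a}}
\newcommand{\svec}{\mathbf{s}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\schur}{\mathrm{s}}
\newcommand{\LLT}{\mathrm{G}}
\newcommand{\FLLT}{\tilde{\mathrm{G}}}
\newcommand{\LLTc}{\hat{\mathrm{G}}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\maj}{maj}
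\DeclareMathOperator{\st}{st}

\title{Short proofs of two elementary expansions of LLT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson proved an identity between generalized cocharge and orientations
of unit-interval graphs. Together with a theorem of Huh, Nam and Yoo, it gives a
positive elementary expansion of the shifted LLT polynomials of melting
lollipops. We prove both ingredients directly on colorings. The first comes from
the binomial theorem and RSK, and the second from a rotation of binary words
which goes back to Foata.

We also give a short proof of the main conjecture of the same paper, first
settled by Alexandersson and Sulzgruber. It rests on one commutator relation and
treats all vertical-strip LLT polynomials at once. No proof here uses Lee's
recurrence, the modular law or the bounce relations.
\end{abstract}

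\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on LLT polynomials}

Among the symmetric functions of Lascoux, Leclerc and Thibon \cite{LLT}, the
unicellular and the vertical-strip ones are generating functions for colorings of
unit-interval graphs, see \cite{CM,AP}. Alexandersson and Panova \cite{AP}
predicted that the shift $q\mapsto q+1$ makes them $\ee$-positive, that is, gives
them elementary coefficients in $\mathbb{N}[q]$.

Two explicit sums over orientations were put forward in \cite{Ale}. The first is
the subject of the theorem of that paper, and yields $\ee$-positivity for melting
lollipop graphs. The second was conjectured for all vertical-strip LLT
polynomials, and was found independently in \cite{GHQR}. Positivity in general is
due to D'Adderio \cite{DAd}, and the conjectured formula to Alexandersson and
Sulzgruber \cite{AS}.

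\subsection{Background on the known proofs}

The treatment of melting lollipops in \cite{Ale} has two steps. A sum over
standard tableaux is first matched with a sum over orientations, by applying
$\omega$, expanding with Kostka numbers and standardizing. The fact that this sum
is an LLT polynomial is then quoted from Huh, Nam and Yoo \cite{HNY}, who derive
it from Lee's three-term recurrence \cite{Lee}. The shortest proof of the second
step that we know of is by Wang \cite[Thm.~3.7]{Wang}. It combines Lee's
recurrence with three lemmas on ribbon Schur functions in a triple induction.

The general formula is proved in \cite{AS} by showing that a system of linear
relations has a unique solution, and then verifying the relations for colorings
and for orientations. Abreu and Nigro \cite{AN} argue in a similar way with the
modular law. Recently, Alexandersson and Dai \cite{AD} obtained the formula from
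a stronger statement on flip classes, whose proof uses a four-term identity on
triangles, a connectivity theorem and a gluing argument.

\subsection{Main results}

We give new proofs of the following statements. The notation is explained in
Sections~\ref{sec:prelim} and~\ref{sec:cocharge}.

\begin{itemize}
\item The theorem of \cite{Ale}: for every area sequence $\avec$ of length $n$,
\begin{equation}\label{eq:intro1}
 \sum_{\lambda\vdash n}\sum_{T\in\SYT(\lambda)}(q+1)^{\wt_\avec(T)}\schur_\lambda(\xvec)
 =\sum_{\theta\in O(\avec)}q^{\asc(\theta)}\ee_{\sigma(\theta)}(\xvec).
\end{equation}
In Theorem~\ref{thm:cocharge} we see that both sides count colorings by a
weighted major index.

\item Its application: for a melting lollipop, both sides of \eqref{eq:intro1}
equal $\LLT_\avec(\xvec;q+1)$. This is the harder of the two steps. In
Theorem~\ref{thm:lollipop}, one explicit bijection on the colorings of the given
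graph replaces Lee's recurrence, its base cases and the induction over graphs.

\item The main conjecture of \cite{Ale}: for every area sequence $\avec$ and
every set $\svec$ of strict edges,
\begin{equation}\label{eq:intro2}
 \LLT_{\avec,\svec}(\xvec;q+1)
 =\sum_{\theta\in O(\avec)}q^{\asc(\theta)}\ee_{\pi(\theta)}(\xvec).
\end{equation}
This is Theorem~\ref{thm:general}. We add the vertices one at a time, and the
elementary symmetric functions emerge through their own recursion in the number
of variables. No uniqueness theorem is needed, strict edges need no separate
reduction, and the symmetry of $\LLT_{\avec,\svec}$ is not assumed.
\end{itemize}

The only result used without proof is the RSK correspondence, and it serves only
to translate the left hand side of \eqref{eq:intro1} into colorings. After the
definitions in Section~\ref{sec:prelim}, the first two items are proved in
Section~\ref{sec:cocharge} and the third in Section~\ref{sec:general}. These two
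sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{Ale}, with slightly lighter notation.

\subsection{Unit-interval graphs}

An \emph{area sequence} is a list $\avec=(a_1,\dotsc,a_n)$ of nonnegative
integers with $a_1=0$ and $a_{v+1}\leq a_v+1$. The graph $\Gamma_\avec$ on
$[n]$ has as \emph{edges} the pairs $(u,v)$ with $v-a_v\leq u<v$, so exactly
$a_v$ edges end at $v$. A non-edge $(u,w)$ with $u<w$ is an \emph{outer corner}
if $w=u+1$, or if both $(u,w-1)$ and $(u+1,w)$ are edges. We let $\svec$ be a
set of outer corners, called \emph{strict edges}. The word ``edge'' on its own
never includes these.

Since $v-a_v$ is weakly increasing in $v$, a pair nested inside an edge is an
edge. Consequently, for $u<v<w$,
\begin{equation}\label{eq:nested}
 (u,w)\text{ is an edge or a strict edge}
 \quad\Longrightarrow\quad (u,v)\text{ and }(v,w)\text{ are edges.}
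\end{equation}

\begin{definition}
A \emph{melting lollipop} is an area sequence
\[
 (0,1,\dotsc,m-2,\;m-1-k,\;1,\dotsc,1),\qquad m\geq 1,\quad 0\leq k\leq m-1,
\]
where the entry $m-1-k$ is in position $m$. The tail of ones may be empty, so
complete graphs, line graphs, lollipops and melting complete graphs are all
included.
\end{definition}

\subsection{Colorings}

A \emph{coloring} is a map $\kappa$ from $[n]$ to the positive integers, and
$\xvec^\kappa\coloneqq\prod_v x_{\kappa(v)}$. An \emph{ascent} of $\kappa$ is an
edge $(u,v)$ with $\kappa(u)<\kappa(v)$, and $\asc(\kappa)$ counts the ascents.
The \emph{vertical-strip LLT polynomial} is
\[
 \LLT_{\avec,\svec}(\xvec;q)\coloneqq\sum_\kappa q^{\asc(\kappa)}\xvec^\kappa,
\]
summed over the colorings with $\kappa(u)<\kappa(v)$ for all $(u,v)\in\svec$.
For $\svec=\emptyset$ we get the \emph{unicellular LLT polynomial}
$\LLT_\avec(\xvec;q)$.

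\subsection{Orientations}

We identify an orientation of $\Gamma_\avec$ with the set $\theta$ of edges that
it directs upwards. Thus $O(\avec)$ is the set of all sets of edges, and
$\asc(\theta)\coloneqq|\theta|$. There are two ways to get a partition of $n$
from $\theta$.

\begin{definition}
A \emph{bottom} of $\theta$ is a vertex at which no edge of $\theta$ ends. Divide
$[n]$ into intervals by starting a new interval at each bottom, and let
$\sigma(\theta)$ record their lengths.

An \emph{arrow} is a member of $\theta\cup\svec$, directed upwards. Two vertices
belong to the same \emph{block} if the highest vertex reachable along arrows
(possibly none) is the same for both. Let $\pi(\theta)$ record the sizes of the
blocks. Note that it depends on $\svec$.
\end{definition}

\begin{example}\label{ex:running}
The melting lollipop $\avec=(0,1,2,3,3,1)$ is drawn below. The edge $(u,v)$ is
the white box above $u$ and to the left of $v$. We take $\svec=\emptyset$ and
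mark $\theta=\{(1,2),(1,4),(3,5),(5,6)\}$.
\[
\ytableausetup{boxsize=1.2em}
\begin{ytableau}
*(lightgray) & *(lightgray) & *(lightgray) & *(lightgray) & \to & *(yellow) 6\\
*(lightgray) & & \to & & *(yellow) 5\\
\to & & & *(yellow) 4\\
 & & *(yellow) 3\\
\to & *(yellow) 2\\
*(yellow) 1
\end{ytableau}
\]
The bottoms are $1$ and $3$, so $\sigma(\theta)=(4,2)$. The blocks are
$\{3,5,6\}$, $\{1,4\}$ and $\{2\}$, so $\pi(\theta)=(3,2,1)$.
\end{example}

\section{Generalized cocharge and melting lollipops}\label{sec:cocharge}

There are no strict edges in this section. For a standard Young tableau $T$, let
$\Des(T)$ consist of those $i$ for which $i+1$ lies in a lower row than $i$, in
English notation. Following \cite{HNY,Ale}, put
\[
 \wt_\avec(T)\coloneqq\sum_{i\in\Des(T)}a_{n+1-i},\qquad
 \FLLT_\avec(\xvec;q)\coloneqq
 \sum_{\lambda\vdash n}\sum_{T\in\SYT(\lambda)}q^{\wt_\avec(T)}\schur_\lambda(\xvec).
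\]

\begin{definition}
A vertex $v\geq2$ is a \emph{rise} of the coloring $\kappa$ if
$\kappa(v-1)<\kappa(v)$. Let $\maj_\avec(\kappa)$ be the sum of $a_v$ over the
rises $v$. Equivalently, it is the number of edges that end at a rise.
\end{definition}

\subsection{The cocharge identity}

Recall that RSK is a bijection from words $w_1\dotsm w_n$ of positive integers to
pairs $(P,T)$ of tableaux of a common shape $\lambda\vdash n$, where $P$ is
semistandard and $T$ is standard. The entries of $P$ are the letters of the word,
and $i\in\Des(T)$ if and only if $w_i>w_{i+1}$, see
\cite[Sections 1.1 and 4.1]{Ful}. In the word $\kappa(n)\dotsm\kappa(1)$,
position $i$ is a descent exactly when $n+1-i$ is a rise of $\kappa$. Hence
\begin{equation}\label{eq:maj}
 \FLLT_\avec(\xvec;q)=\sum_\kappa q^{\maj_\avec(\kappa)}\xvec^\kappa .
\end{equation}
Grouping the colorings by their rises gives the ribbon Schur form of
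$\FLLT_\avec$ that is used in \cite{Wang}.

\begin{theorem}[Alexandersson \cite{Ale}]\label{thm:cocharge}
For every area sequence $\avec$,
\[
 \FLLT_\avec(\xvec;q+1)=\sum_{\theta\in O(\avec)}q^{\asc(\theta)}\ee_{\sigma(\theta)}(\xvec).
\]
\end{theorem}
\begin{proof}
By the binomial theorem, $(q+1)^{\maj_\avec(\kappa)}$ is the sum of
$q^{|\theta|}$ over the sets $\theta$ of edges that end at rises of $\kappa$.
Insert this in \eqref{eq:maj} and fix $\theta$. The condition on $\kappa$ is that
every vertex which is not a bottom is a rise. This says that $\kappa$ is strictly
increasing on each of the intervals defining $\sigma(\theta)$, and such colorings
sum to $\ee_{\sigma(\theta)}(\xvec)$.
\end{proof}

The same binomial count ends the proof in \cite{Ale}, where it is carried out for
a fixed tableau.

\subsection{The melting lollipop case}

It remains to turn $\asc$ into $\maj_\avec$. The rotation below is, up to
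conventions, the inverse of the basic step in Foata's bijection \cite{Foa}, here
confined to the lower neighbors of a vertex. Other interpolations between
inversions and the major index are studied by Kadell \cite{Kad} and, in
connection with LLT polynomials, by Assaf \cite{Assaf}.

\begin{theorem}[Huh--Nam--Yoo \cite{HNY}]\label{thm:lollipop}
If $\avec$ is a melting lollipop, then $\LLT_\avec(\xvec;q)=\FLLT_\avec(\xvec;q)$.
\end{theorem}
\begin{proof}
For $v\in[n]$, let
\[
 \st_v(\kappa)\coloneqq\#\{\text{ascents of $\kappa$ inside $[v]$}\}
 +\sum_{\text{rises }u>v}a_u ,
\]
so that $\st_n=\asc$ and $\st_1=\maj_\avec$. By \eqref{eq:maj}, it is enough to
find for each $v\geq 2$ a bijection $\kappa\mapsto\kappa'$ on colorings with
$\xvec^{\kappa'}=\xvec^\kappa$ and $\st_{v-1}(\kappa')=\st_v(\kappa)$. If
$a_v\leq1$, the identity map will do.

Suppose that $a_v\geq2$. Then $v\leq m$, so $[v-1]$ is a clique. Call a color
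\emph{small} if it is less than $\kappa(v)$, and \emph{large} otherwise. The
colors on $I=\{v-a_v,\dotsc,v-1\}$ spell a \emph{pattern} in the symbols
$\mathsf S$ and $\mathsf L$, say with $s$ and $\ell$ copies respectively. Move
the first symbol of the pattern to the end. Then refill $I$ according to the new
pattern, keeping the small colors in their old order and the large colors in
their old order. This defines $\kappa'$, and rotating back recovers $\kappa$.

The rises above $v$ are unaffected. A vertex below $I$ is joined to all of $I$,
so the number of ascents inside $[v-1]$ that start below $I$ does not change.
Neither does the number of ascents inside $I$ between two small or two large
colors. The other ascents inside $I$ are the pairs in the pattern with an
$\mathsf S$ to the left of an $\mathsf L$.
\begin{itemize}
\item If an $\mathsf L$ is moved, we gain $s$ such pairs, and $v$ is not a rise
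of $\kappa'$.
\item If an $\mathsf S$ is moved, we lose $\ell$ such pairs, and $v$ is a rise of
$\kappa'$, which adds $a_v=s+\ell$ to $\st_{v-1}(\kappa')$.
\end{itemize}
In both cases the net gain is $s$, which is the number of ascents of $\kappa$
ending at $v$. Thus $\st_{v-1}(\kappa')=\st_v(\kappa)$.
\end{proof}

\begin{example}
For $\avec$ as in Example~\ref{ex:running}, the coloring $243125$ has four
ascents. Only the steps $v=5$ and $v=4$ alter it:
\[
 243125
 \xrightarrow[v=5]{\;\mathsf{LLS}\,\mapsto\,\mathsf{LSL}\;}
 241325
 \xrightarrow[v=4]{\;\mathsf{SLS}\,\mapsto\,\mathsf{LSS}\;}
 421325 .
\]
The result has the rises $4$ and $6$, and $a_4+a_6=4$.
\end{example}

Theorems~\ref{thm:cocharge} and~\ref{thm:lollipop} together give the positivity
result of \cite{Ale}.

\begin{corollary}
For every melting lollipop $\avec$,
\[
 \LLT_\avec(\xvec;q+1)=\sum_{\theta\in O(\avec)}q^{\asc(\theta)}\ee_{\sigma(\theta)}(\xvec).
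\]
In particular, $\LLT_\avec(\xvec;q+1)$ is $\ee$-positive.
\end{corollary}

Both proofs work only with the right hand side of \eqref{eq:maj}, so the
corollary needs neither tableaux nor RSK.

\section{The formula for all vertical-strip LLT polynomials}\label{sec:general}

Now let $\avec$ and $\svec$ be arbitrary. It suffices to prove \eqref{eq:intro2}
in the variables $x_1,\dotsc,x_N$ for every $N$, so colors are taken from $[N]$.
For $V\subseteq[n]$, let $\LLT_V$ and $\LLTc_V$ be the left and right hand sides
of \eqref{eq:intro2}, formed using only the vertices, edges and strict edges
inside $V$. In particular, $\LLT_\emptyset=\LLTc_\emptyset=1$. We show that the
two families obey the same recursion.

Colorings will be encoded by a noncommutative Cauchy product, a method of Fomin
and Greene \cite{FG} which Lam \cite{Lam} and Blasiak and Fomin \cite{BF} applied
to Schur expansions of LLT polynomials. Relation \eqref{eq:triple} below is one of
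the relations in \cite[Thm.~2.1]{BF}, a result also due to Kirillov, and the
second claim of Lemma~\ref{lem:conj} is a special case of that theorem. We prove
the little that we need.

\subsection{An algebra of vertex sets}

For $u<v$, define
\[
 \bigl(\mu(u,v),\,\mu(v,u)\bigr)\coloneqq
 \begin{cases}
  (q+1,\,1)&\text{if $(u,v)$ is an edge,}\\
  (1,\,0)&\text{if $(u,v)$ is a strict edge,}\\
  (1,\,1)&\text{otherwise.}
 \end{cases}
\]
For disjoint sets, put $\mu(A,B)\coloneqq\prod_{u\in A,\,v\in B}\mu(u,v)$. We
work in the algebra over $\mathbb{Z}[q,x_1,\dotsc,x_N]$ with basis
$\{y_B:B\subseteq[n]\}$ and product
\[
 y_Ay_B\coloneqq
 \begin{cases}
  \mu(A,B)\,y_{A\cup B}&\text{if }A\cap B=\emptyset,\\
  0&\text{otherwise.}
 \end{cases}
\]
It has the unit $y_\emptyset$. It is associative, since either bracketing of
$y_Ay_By_C$ gives $\mu(A,B)\mu(A,C)\mu(B,C)\,y_{A\cup B\cup C}$ for pairwise
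disjoint sets, and zero otherwise.

Write $y_v$ for $y_{\{v\}}$, and let $\delta_vf\coloneqq[y_v,f]=y_vf-fy_v$. We
have $y_vfy_v=0$ for all $f$. Hence, for a scalar $z$, the inverse of $1+zy_v$ is
$1-zy_v$, and
\begin{equation}\label{eq:ad}
 (1+zy_v)\,f\,(1+zy_v)^{-1}=(1+z\delta_v)f .
\end{equation}
The unit-interval property enters only through the relation
\begin{equation}\label{eq:triple}
 \delta_v\delta_u\,y_w=0\qquad\text{for }u<v<w .
\end{equation}
Indeed, $\delta_uy_w=(\mu(u,w)-\mu(w,u))\,y_{\{u,w\}}$ is zero unless $(u,w)$ is
an edge or a strict edge. In that case, \eqref{eq:nested} shows that
$y_vy_{\{u,w\}}$ and $y_{\{u,w\}}y_v$ both equal $(q+1)\,y_{\{u,v,w\}}$.

For $0\leq v\leq n$, let
\[
 D_v\coloneqq y_1+\dotsb+y_v,\qquad F_v(z)\coloneqq(1+zy_v)\dotsm(1+zy_2)(1+zy_1).
\]

\begin{lemma}\label{lem:conj}
For $1\leq v\leq n$ and any scalar $z$,
\begin{equation}\label{eq:conj}
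 F_{v-1}(z)\,y_v\,F_{v-1}(z)^{-1}=y_v+z[D_{v-1},y_v].
\end{equation}
Moreover, $F_v(z)$ commutes with $D_v$ for $0\leq v\leq n$.
\end{lemma}
\begin{proof}
By \eqref{eq:ad}, the left hand side of \eqref{eq:conj} is
$(1+z\delta_{v-1})\dotsm(1+z\delta_1)y_v$. All terms with two or more $\delta$'s
vanish by \eqref{eq:triple}, which proves \eqref{eq:conj}.

The second claim is trivial for $v=0$. If it holds for $v-1$, then conjugation by
$F_{v-1}(z)$ sends $D_v=D_{v-1}+y_v$ to $D_v+z[D_{v-1},y_v]=(1-z\delta_v)D_v$.
By \eqref{eq:ad}, a further conjugation by $1+zy_v$ brings this back to $D_v$.
\end{proof}

\subsection{The recursion for colorings}

For a nonempty set $B\subseteq[n]$, let $B_{>u}$ be the set of its elements
greater than $u$, and define
\[
 c_B\coloneqq\prod_{\substack{u\in B\\ u<\max B}}
 \bigl(\mu(\{u\},B_{>u})-\mu(B_{>u},\{u\})\bigr).
\]
Thus $\delta_{b_1}\dotsm\delta_{b_{k-1}}y_{b_k}=c_B\,y_B$ when
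$B=\{b_1<\dotsb<b_k\}$.

\begin{proposition}\label{prop:rec}
If $V\subseteq[n]$ has largest element $v$, then
\begin{equation}\label{eq:rec}
 \LLT_V=\sum_{B:\;v\in B\subseteq V}
 c_B\,\mu(B,V\setminus B)\,\ee_{|B|}\,\LLT_{V\setminus B}.
\end{equation}
\end{proposition}
\begin{proof}
For $0\leq j\leq n$, expand $\Omega_j\coloneqq F_j(x_1)\dotsm F_j(x_N)$. Terms
with a repeated $y_u$ vanish. The other terms correspond to colorings $\kappa$ of
subsets of $[j]$, where $y_u$ is taken from the factor $F_j(x_{\kappa(u)})$. For
$u<w$, the letter $y_u$ stands to the left of $y_w$ exactly when
$\kappa(u)<\kappa(w)$. So each ascent gives a factor $q+1$, each violated strict
edge gives a factor $0$, and all other pairs give $1$. Therefore
\begin{equation}\label{eq:cauchy}
 \Omega_j=\sum_{U\subseteq[j]}\LLT_U\,y_U .
\end{equation}

Write $F=F_{v-1}$ and $D=D_{v-1}$, and define $W_1\coloneqq y_v$ and
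$W_{k+1}\coloneqq[D,W_k]$. Then $W_k$ is a linear combination of the $y_B$ with
$|B|=k$ and $\max B=v$. In particular $W_1W_k=0$ for all $k$, and $W_k=0$ for
$k>v$. Since $F(z)$ commutes with $D$, applying $[D,\,\cdot\,]$ repeatedly to
\eqref{eq:conj} gives
\begin{equation}\label{eq:shift}
 F(z)\,W_k\,F(z)^{-1}=W_k+zW_{k+1}.
\end{equation}
We use this identity twice.

First, it implies that
\begin{equation}\label{eq:factor}
 \Omega_v=\Bigl(1+\sum_{k\geq1}\ee_k(x_1,\dotsc,x_N)\,W_k\Bigr)\Omega_{v-1}.
\end{equation}
This is clear for $N=0$. For $N>0$, put $\ee'_k=\ee_k(x_2,\dotsc,x_N)$. Induction
on $N$ and $F_v(x_1)=(1+x_1W_1)F(x_1)$ give
\begin{align*}
 \Omega_v
 &=(1+x_1W_1)\,F(x_1)\Bigl(1+\sum_{k\geq1}\ee'_kW_k\Bigr)F(x_2)\dotsm F(x_N)\\
 &=(1+x_1W_1)\Bigl(1+\sum_{k\geq1}\ee'_k\,(W_k+x_1W_{k+1})\Bigr)\Omega_{v-1}\\
 &=\Bigl(1+\sum_{k\geq1}(\ee'_k+x_1\ee'_{k-1})\,W_k\Bigr)\Omega_{v-1},
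\end{align*}
which is \eqref{eq:factor}.

Second, set $z=-1$ in \eqref{eq:shift} and sum over $k\geq1$. The right hand side
telescopes to $y_v$. As $F(-1)^{-1}=(1+y_1)\dotsm(1+y_{v-1})$, we get from
\eqref{eq:ad} that
\[
 \sum_{k\geq1}W_k=F(-1)^{-1}y_v\,F(-1)
 =(1+\delta_1)\dotsm(1+\delta_{v-1})\,y_v=\sum_{\max B=v}c_B\,y_B .
\]
Hence $W_k$ is the part of the last sum with $|B|=k$. Insert this and
\eqref{eq:cauchy} in \eqref{eq:factor}, and compare the coefficients of $y_V$.
\end{proof}

\subsection{The recursion for orientations}

For orientations, \eqref{eq:rec} describes the removal of the block of the
largest vertex. This decomposition is used for complete graphs in \cite{Ale}.

\begin{theorem}[Alexandersson--Sulzgruber \cite{AS}]\label{thm:general}
For every area sequence $\avec$ and every set $\svec$ of strict edges,
\[
 \LLT_{\avec,\svec}(\xvec;q+1)
 =\sum_{\theta\in O(\avec)}q^{\asc(\theta)}\ee_{\pi(\theta)}(\xvec).
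\]
\end{theorem}
\begin{proof}
By induction on $|V|$, it is enough to show that the $\LLTc_V$ satisfy
\eqref{eq:rec}. An orientation amounts to an independent choice for each pair
$u<w$. An edge carries an arrow with weight $q$ or no arrow with weight $1$. A
strict edge always carries an arrow and any other pair never does, both with
weight $1$. In all three cases, the total weight of the choices is $\mu(u,w)$,
and the total weight of the choices without an arrow is $\mu(w,u)$.

Let $v=\max V$. Its block consists of the vertices that can reach $v$. Given $B$
with $v\in B\subseteq V$, this block equals $B$ if and only if
\begin{enumerate}
\item each $u\in B\setminus\{v\}$ has an arrow to $B_{>u}$, and
\item no arrow goes from $V\setminus B$ to $B$.
\end{enumerate}
By (1), the pairs inside $B$ have total weight $c_B$. A pair formed by $b\in B$
and $u\in V\setminus B$ is unrestricted if $b<u$, and has no arrow if $u<b$. Its
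total weight is $\mu(b,u)$ in both cases, so these pairs give
$\mu(B,V\setminus B)$. The block $B$ itself gives $\ee_{|B|}$. Finally, the pairs
inside $V\setminus B$ are unrestricted, and by (2) a path starting in
$V\setminus B$ stays there. The remaining blocks are therefore those of the
restriction to $V\setminus B$, which gives the factor $\LLTc_{V\setminus B}$.
\end{proof}

\begin{example}
Let $\avec=(0,1,1)$, $\svec=\{(1,3)\}$ and $V=[3]$. The sets $B=\{3\}$ and
$B=\{2,3\}$ contribute nothing to \eqref{eq:rec}, since $\mu(3,1)=0$. The sets
$\{1,3\}$ and $\{1,2,3\}$ give
\[
 \LLT_{\avec,\svec}(\xvec;q+1)=(q+1)\,\ee_{21}+q(q+1)\,\ee_3 .
\]
The first term accounts for the two orientations that omit $(2,3)$, and the
second for the two that contain it.
\end{example}

The results of \cite{AD} go beyond Theorem~\ref{thm:general} in two directions
that we have not treated.

\begin{problem}
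Can a version of \eqref{eq:shift} prove the expansions in \cite{AD} for circular
unit-interval graphs, or for a single flip class?
\end{problem}

\end{document}
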